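\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\title[A short construction of perfect snakes]
{A short construction of perfect \\ snake-in-the-box codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\A}{\mathcal A}
\newcommand{\df}[1]{\textbf{\boldmath #1}}


\begin{document}
\begin{abstract}
Holroyd proved that, for odd $n\geq 7$, the even permutations of $n$ letters
can be listed cyclically so that each step moves a letter from an odd position
to the front. Such a list is a perfect snake-in-the-box code for rank
modulation. We give a short proof, in which a list of five triples replaces
the original base case of $2520$ permutations. In our cycle, all but four steps
move the letter in position $n$ or $n-2$. The number four is best possible.
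\end{abstract}
\maketitle

\section{Introduction}

Write a permutation $\pi$ in the symmetric group $S_n$ as a sequence of letters
$[\pi(1),\ldots,\pi(n)]$, and let $(\pi\rho)(i)=\pi(\rho(i))$. For
$2\leq k\leq n$ put
$$\tau_k:=[k,\;1,\ldots,k-1,\;k+1,\ldots,n],$$
so that $\pi\tau_k$ is $\pi$ with its $k$th letter moved to the front. We make
$S_n$ into a directed graph by drawing an edge with label $\tau_k$ from each
$\pi$ to $\pi\tau_k$. All \df{cycles} below are directed and have no repeated
vertices.

In rank modulation for flash memory \cite{jiang}, a permutation records the
order of the charges in $n$ cells, and an edge raises one charge above all the
others. A \df{snake-in-the-box code} (for the Kendall tau metric) is a cycle in
which no two permutations differ by a swap of adjacent letters, so that an
error consisting of one such swap can be detected. Let $M_n$ be the greatest
length of such a code. A code cannot contain both $\pi$ and $\pi\tau_2$, so
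$M_n\leq n!/2$. A code attaining this bound is \df{perfect}.

For odd $n$, let $\A_n$ be the subgraph induced by the alternating group $A_n$.
It is the directed Cayley graph of $A_n$ with generators
$\tau_3,\tau_5,\ldots,\tau_n$. Two even permutations never differ by a single
swap, so any Hamiltonian cycle of $\A_n$ is a perfect code.

Yehezkeally and Schwartz \cite{ys} found cycles in $\A_n$ whose length has
order $n!/\sqrt n$. Horovitz and Etzion \cite{he} reached a positive fraction
of $n!$, and proposed a construction of length $n!/2-n+2$, which Zhang and Ge
\cite{zg} proved correct. Holroyd \cite{holroyd} then showed that $\A_n$ is
Hamiltonian for all odd $n\geq7$. (It is not for $n=5$, by a theorem of Rankin
\cite{rankin}.) Our purpose is to give a simpler proof of Holroyd's theorem. It
also yields extra information, stated in the second sentence below.

\begin{thm}\label{main}
If $n\geq 7$ is odd, then $\A_n$ has a directed Hamiltonian cycle, and hence
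$M_n=n!/2$. The cycle can be chosen so that four edges have label $\tau_{n-4}$
and every other edge has label $\tau_{n-2}$ or $\tau_n$.
\end{thm}

The proof in \cite{holroyd} joins $n(n-1)$ copies of a Hamiltonian cycle of
$\A_{n-2}$, aligning each copy in turn and keeping track of the edges that
remain available for later joins. Its base case is a separate construction on
the $2520$ vertices of $\A_7$, given by a table of rules; the derivation of the
table is outlined, and the result can be checked by computer. We instead treat
all odd $n\geq 7$ alike, by joining the cycles generated by $\tau_n$ along a
single tree. The only explicit data needed are the five triples in
\eqref{base} and the six permutations in \eqref{hex}.

The ingredients have the following sources. Joining cycles of $\A_n$ three at a
time along a tree in a hypergraph is the method of \cite{he}. The six-fold join
\eqref{hex} is Holroyd's key construction, and his base case also starts from
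the $\tau_n$-cycles. Proposition~\ref{near}, which gives a tree missing just
one vertex, is a case of a theorem of Guo, Duan and Xue \cite[Section~3]{gdx},
and the induction that proves it is also theirs. They used it to find
Hamiltonian paths in a different, non-Hamiltonian, Cayley graph of $A_n$. The
new observation is that the six-fold join can take the place of two three-fold
joins in the last step of that induction, and that doing so captures the
missing vertex. We prove everything that we use.

The proof of Theorem~\ref{main} occupies
Sections~\ref{linking}--\ref{completing}. Section~\ref{four}, which is not
needed for the proof, shows that the number four cannot be reduced.

\section{Linking necklaces}\label{linking}

In this section we reduce the theorem to finding a tree on $A_{n-1}$. The
definitions make sense for $A_m$ with $m$ of either parity. We call the
elements of $A_m$ \df{words}.

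Let $k\in\{3,5\}$ and $k\leq j\leq m$. The \df{$k$-rotation at position $j$}
replaces the letters $x_1,x_2,\ldots,x_k$ in positions $j-k+1,\ldots,j$ of a
word by $x_2,\ldots,x_k,x_1$. This preserves parity. A \df{link} at position
$j$ is a cyclic sequence of distinct words, each obtained from its predecessor
by a $3$- or $5$-rotation at $j$. The simplest link is a \df{triangle}, formed
by applying the same $3$-rotation three times. Distinct triangles at the same
position are disjoint, since they are orbits of that rotation.

A set of links \df{covers} the words that appear in them. It is a \df{tree} if
its incidence graph, in which each link is adjacent to the words it contains,
is connected and acyclic. Thus a single link is a tree, and \emph{the union of
two trees with exactly one word in common is a tree}.

\begin{lemma}\label{join}
Let $n\geq7$ be odd and let $m=n-1$. Suppose that some tree covers $A_m$, and
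that any two of its links at the same position are disjoint. Then $\A_n$ has a
Hamiltonian cycle with one $\tau_{n-2}$-edge for each $3$-rotation in the tree,
one $\tau_{n-4}$-edge for each $5$-rotation, and $\tau_n$-edges elsewhere.
\end{lemma}

\begin{proof}
The $\tau_n$-edges partition $A_n$ into cycles, which we call \df{necklaces}.
Each consists of the $n$ cyclic shifts of $[w,n]$ for a unique word
$w\in A_m$. For $1\leq j\leq m$, denote the shift that ends with $w(j)$ by
$$\langle w,j\rangle:=[w(j+1),\ldots,w(m),\;n,\;w(1),\ldots,w(j)].$$
If the $k$-rotation at $j$ takes $w$ to $w'$, then
$\langle w,j\rangle=[u,x_1,\ldots,x_k]$ and
$\langle w',j\rangle=[u,x_2,\ldots,x_k,x_1]$ for some sequence $u$ of $n-k$
letters. Therefore
\begin{equation}\label{switch}
\langle w,j\rangle\,\tau_{n-k+1}=[x_1,u,x_2,\ldots,x_k]
=\langle w',j\rangle\,\tau_n.
\end{equation}

To \df{switch} a link at position $j$, do the following for each of its steps
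$w\to w'$: replace the $\tau_n$-edge leaving $\langle w,j\rangle$ by the
$\tau_{n-k+1}$-edge, where $k$ is the size of the rotation. By \eqref{switch},
this cyclically permutes the heads of the edges concerned. So if these edges
lie on disjoint cycles, one on each, then the switch joins those cycles into
one.

Start from the necklaces, and switch the links of the tree in order of their
distance from a fixed link in the incidence graph. Since $\langle w,j\rangle$
determines $w$ and $j$, the disjointness assumption ensures that different
links replace different edges. Each link after the first shares exactly one
word with the earlier links, so it joins the cycle built so far to necklaces
that are still untouched. At the end, this cycle has absorbed every necklace.
\end{proof}

\section{Spanning all but one word}\label{spanning}

A tree of $t$ triangles covers $2t+1$ words, while $|A_m|$ is even for
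$m\geq4$. The following is therefore the most that triangles alone can do.

\begin{prop}[Guo, Duan and Xue]\label{near}
For every $m\geq4$, some tree of triangles covers all but exactly one word of
$A_m$.
\end{prop}

We first set up two tools, which will be used again in the next section. Let
$m\geq5$. For $1\leq i\leq m$, the \df{block} $B_i$ is the set of words of
$A_m$ with last letter $i$.

\begin{lemma}\label{fill}
Suppose that Proposition~\ref{near} holds for $m-1$. For every block $B_i$ and
every $v\in B_i$, there is a tree $T(v)$ of triangles at positions less than
$m$ that covers exactly $B_i\setminus\{v\}$.
\end{lemma}

\begin{proof}
Append $m$ to every word of the tree for $A_{m-1}$. The result covers exactly
$B_m\setminus\{v_0\}$ for some $v_0\in B_m$. Now rename the letters by the even
permutation $vv_0^{-1}$. This takes $v_0$ to $v$ and $B_m$ to $B_i$, and it
preserves triangles and their positions.
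\end{proof}

If a tree covers exactly two words $u,v$ of some block, then it has only $u$ in
common with $T(v)$. Adding $T(v)$ therefore gives a tree that covers the whole
block, and no new words outside it. We call this \df{filling} the block.

The second tool is a family of triangles running between the blocks. (The same
pattern of triples occurs in the hypergraph of \cite{holroyd}.) Put $i^+=i+1$
for $1\leq i<m-1$, and $(m-1)^+=1$. For each $i<m$ choose a word ending in
$i,i^+,m$; one exists because we may swap the first two letters to correct the
parity. Let $\Delta_i$ be the triangle at position $m$ through this word:
$$\Delta_i:\qquad
[\ldots,i,i^+,m],\quad[\ldots,i^+,m,i],\quad[\ldots,m,i,i^+].$$
When the last three letters of a word of $\Delta_i$ are read cyclically, $m$ is
followed by $i$. Hence $\Delta_1,\ldots,\Delta_{m-1}$ are disjoint. Since
$\Delta_i$ has one word in each of $B_m$, $B_i$ and $B_{i^+}$, these triangles
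together have exactly two words in each block other than $B_m$.

\begin{proof}[Proof of Proposition~\ref{near}]
For $m=4$, take the following triangles, at positions $4,3,4,3,4$ respectively:
\begin{equation}\label{base}
\begin{gathered}
\{1234,1423,\mathbf{1342}\},\quad
\{\mathbf{1342},4132,\mathbf{3412}\},\quad
\{\mathbf{3412},3124,\mathbf{3241}\},\\
\{\mathbf{3241},4321,\mathbf{2431}\},\quad
\{\mathbf{2431},2143,2314\}.
\end{gathered}
\end{equation}
They form a chain, overlapping only in the bold words, and they cover
$A_4\setminus\{4213\}$.

Now let $m\geq5$, and assume the result for $m-1$. Since
$|B_m|=(m-1)!/2>m-1$, some $v\in B_m$ lies in no $\Delta_i$. Start with $T(v)$
and add $\Delta_1,\ldots,\Delta_{m-1}$. Each meets the current tree precisely
in its word in $B_m$, so we still have a tree. It covers exactly two words of
each of $B_1,\ldots,B_{m-1}$. Filling these blocks gives a tree that covers
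exactly $A_m\setminus\{v\}$.
\end{proof}

\section{Completing the cycle}\label{completing}

We now repeat the inductive step, with one link of length six in place of
$\Delta_1$ and $\Delta_3$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m=n-1$, and let $p$ stand for the sequence $5,\ldots,m-1$. The permutation
$[p,1,2,3,4,m]$ has $4(m-5)$ inversions, so it is even. Let $H$ be the
following link at position $m$, in which each arrow is marked with the size of
its rotation and the last arrow returns to the start:
\begin{equation}\label{hex}
\begin{aligned}
&[p,1,2,3,4,m]\xrightarrow{\,5\,}[p,2,3,4,m,1]\xrightarrow{\,5\,}
 [p,3,4,m,1,2]\xrightarrow{\,3\,}\\
&[p,3,4,1,2,m]\xrightarrow{\,5\,}[p,4,1,2,m,3]\xrightarrow{\,5\,}
 [p,1,2,m,3,4]\xrightarrow{\,3\,}
\end{aligned}
\end{equation}
The last letters are $m,1,2,m,3,4$, so $H$ has as many words in each block as
$\Delta_1\cup\Delta_3$ does. When the last three letters of a word of $H$ are
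read cyclically, $m$ is followed by $1$ or $3$. So $H$ is disjoint from every
$\Delta_i$ with $i\notin\{1,3\}$.

Start with the tree consisting of $H$ alone. It covers exactly two words of
$B_m$, so we can fill $B_m$. Next add the triangles $\Delta_i$ with
$i\notin\{1,3\}$, each of which meets the current tree precisely in its word in
$B_m$. As before, the tree now covers exactly two words of each of
$B_1,\ldots,B_{m-1}$. Fill these blocks.

The resulting tree covers all of $A_m$. Its links at position $m$ are $H$ and
the $\Delta_i$ with $i\notin\{1,3\}$, which are disjoint. Its links at any
other position are triangles, and so are disjoint as well. The only
$5$-rotations are the four in $H$. Lemma~\ref{join} now gives the required
cycle.
\end{proof}

\section{Four exceptional edges}\label{four}

Finally we show that no Hamiltonian cycle comes closer to using only $\tau_n$
and $\tau_{n-2}$. The proof begins with the sign argument for Rankin's theorem
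\cite{rankin,swan}, and the case $n=5$ recovers the fact that $\A_5$ is not
Hamiltonian.

\begin{prop}
For odd $n\geq5$, every Hamiltonian cycle of $\A_n$ has at least four edges
with labels other than $\tau_n$ and $\tau_{n-2}$.
\end{prop}

\begin{proof}
Let $f(\pi)$ be the successor of $\pi$ on the cycle. As a permutation of the
set $A_n$, the map $f$ is odd, because $n!/2$ is even. Multiplication by
$\tau_n$ has odd order, and so is even. Hence $g(\pi):=f(\pi)\tau_n^{-1}$ is an
odd permutation of $A_n$, and it has an orbit $Z$ of even length.

Say that the $k$th letter from the end has \df{depth} $k$. If
$f(\pi)=\pi\tau_{n-k+1}$, then $g$ moves the letter of $\pi$ at depth $k$ to
the end. Call this a $k$-move, and call it \df{long} if $k\geq5$. Along $Z$,
each $k$ is odd and at least $3$. It suffices to show that $Z$ has at least
four long moves.

Let $K$ be the largest $k$ used on $Z$. Then $K\geq5$, since otherwise
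$|Z|=3$. Only the last $K$ letters are rearranged, and we ignore the others. A
letter's depth decreases only when that letter is moved to the end, while a
$K$-move increases the depths of the other $K-1$ letters. So every letter is
moved at some step of $Z$. Consequently, any letter that ever has depth at
least $4$ undergoes a long move. This applies to the $K-2$ letters that have
depths $3,\ldots,K$ just before a given $K$-move.

Suppose that there are at most three long moves. Then $K=5$, there are exactly
three, and two of the letters never reach depth $4$. These two have depths
$1,2$ just before each long move, and depths $2,3$ just after it. As $Z$
repeats no permutation, consecutive long moves are thus separated by exactly
two $3$-moves. Hence $|Z|=9$, which is not even.
\end{proof}

\end{document}
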